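\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pp}{\partial_+}
\newcommand{\pn}{\partial_-}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[A short proof of the lower bound on density]{A short proof of the optimal lower bound on density for classical solutions of 1-D compressible Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A smooth gas flow in one space dimension can tend to vacuum as $t\to\infty$, but G.~Chen proved that its density decays no faster than $(1+t)^{-1}$. We give a short proof, which treats the isentropic and the full Euler equations together. If the usual gradient variables are divided by $e^{S/(\gamma c_v)}$, where $S$ is the entropy, their Riccati equations factor as they do for isentropic flow. One invariant domain then gives the upper bound on the velocity gradient and the lower bound on density, with no auxiliary parameter and no division into cases. We also prove the upper bound on density that the earlier proofs quote.
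\end{abstract}
\maketitle

2010\textit{\ Mathematics Subject Classification:} 76N15, 35L65, 35L67.

\section{{\bf Introduction}}

With $x\in\R$ the Lagrangian coordinate, an inviscid gas in one space dimension obeys
\begin{align}
\tau_t-u_x&=0\,,\label{mass}\\
u_t+p_x&=0\,,\label{momentum}\\
\big(\tfrac12u^2+e\big)_t+(u\,p)_x&=0\,.\label{energy}
\end{align}
Here $u$, $p$ and $e$ are the velocity, pressure and specific internal energy, and $\tau=1/\rho>0$ is the reciprocal of the density. We take the gas to be ideal and polytropic:
\begin{equation}\label{law}
p=Ke^{S/c_v}\tau^{-\gamma},\qquad e=\frac{p\,\tau}{\gamma-1}\,,
\end{equation}
with constants $K,c_v>0$ and $\gamma>1$. In a $C^1$ solution the entropy $S$ depends on $x$ only. Constant entropy, which we normalize to $S\equiv0$, reduces the equations to the $p$-system \eqref{mass}--\eqref{momentum}. No smallness of the data is assumed.

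Strict hyperbolicity fails at vacuum, so one wants to know how fast the density can decay. In the interaction of two strong rarefaction waves it decays like $(1+t)^{-1}$; see \cite[Section 82]{CF}. Lin \cite{Lin} obtained a lower bound of this order for rarefactive solutions of the $p$-system. For $1<\gamma<3$, Chen, Pan and Zhu obtained the order $(1+t)^{-4/(3-\gamma)}$ for classical solutions of both systems \cite{CPZ}, and then the order $(1+t)^{-1}$ for the $p$-system by a polygonal scheme \cite{CPZ2}.

The theorems reproved here are those of Chen \cite{C17}, valid for all $\gamma>1$. For the $p$-system he found an invariant domain for two gradient variables $\alpha$ and $\beta$, which satisfy Riccati equations going back to Lax \cite{Lax}. This gives the order $(1+t)^{-1}$. Varying entropy adds linear terms of indefinite sign to these equations. In \cite{C17} they are absorbed by passing to $\rho^\ve\alpha$ and $\rho^\ve\beta$ and separating two cases, which gives the order $(1+t)^{-1-\delta}$. Chen later removed $\delta$ in \cite{C20}, the work closest to ours. There he adds a multiple $\lambda\eta$ of a power of the density to $\alpha$ and $\beta$. He then adjusts $\lambda$ and the size of the domain to control the signs in three resulting terms.

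We show that nothing has to be absorbed. Once $\alpha$ and $\beta$ are divided by a suitable function of $x$, the right side of each Riccati equation is a single product, and Chen's isentropic argument applies to the full system. Both theorems of \cite{C17} follow at once, with the optimal order of \cite{C20}. The estimates are Chen's. What is new, to our knowledge, is this normalization and the proof it gives.

Like \cite{C17,C20}, we use an upper bound on density, published by Chen, Young and Zhang \cite{CYZ}. Given that bound, the whole proof is contained in Section 3. There is one step in \cite{CYZ} which we could not justify (Remark \ref{rem}), so we also prove the bound independently, in the form needed here.

Section 2 states the theorems and explains the normalization. Section 3 proves them, and Section 4 treats the upper bound on density.

\section{{\bf Main results and ideas}}

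As in \cite{C17}, let
\[
m=e^{\frac{S}{2c_v}},\qquad \eta=\tfrac{2\sqrt{K\gamma}}{\gamma-1}\,\tau^{-\frac{\gamma-1}{2}},\qquad c=\sqrt{\gamma p/\tau}\,,\qquad \partial_\pm=\partial_t\pm c\,\partial_x\,.
\]
Forward and backward characteristics are the integral curves of $\pp$ and $\pn$. We abbreviate $\sigma=m\eta$. The Riemann variables are $s=u+\sigma$ and $r=u-\sigma$, and the gradient variables are
\begin{equation}\label{albe}
\alpha=u_x+m\eta_x+\tfrac{\gamma-1}{\gamma}m_x\eta\,,\qquad
\beta=u_x-m\eta_x-\tfrac{\gamma-1}{\gamma}m_x\eta\,.
\end{equation}
Throughout, $0<T\le\infty$ and $\bar\tau=\sup_x\tau(x,0)$.

\begin{theorem}\label{thm1}
Let $(u,\tau)$ be a $C^1$ solution of the $p$-system on $\R\times[0,T)$ for which $u,\tau,\rho,\alpha,\beta$ are bounded at $t=0$. If $\sup_x\max\{\alpha,\beta\}(x,0)<M$, then
\[
\sup_{\R\times[0,T)}\max\{\alpha,\beta\}<M\,.
\]
Consequently $\sup\tau_t=\sup u_x<M$ and $\rho(x,t)\ge(\bar\tau+Mt)^{-1}$.
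\end{theorem}

\begin{theorem}\label{thm2}
Let $(u,\tau,S)$ be a $C^1$ solution of \eqref{mass}--\eqref{law} on $\R\times[0,T)$ for which $u,\tau,\rho,S,S',\alpha,\beta$ are bounded at $t=0$ and $S$ has finite total variation. There is a constant $N>0$, independent of $T$, such that on $\R\times[0,T)$
\begin{equation}\label{main}
\max\{\alpha,\beta\}\le N,\qquad \tau_t=u_x\le N,\qquad \rho\ge\frac1{\bar\tau+Nt}\,.
\end{equation}
Moreover, for $0<\ve<\frac14$ and $\delta=\frac{\ve}{1-\ve}$,
\begin{equation}\label{maineps}
\sup\rho^\ve\tau_t=\sup\rho^\ve u_x<N_0\,,\qquad \rho\ge\Big(\frac{N_1}{N_2+t}\Big)^{1+\delta},
\end{equation}
with positive constants $N_0,N_1,N_2$ independent of $T$ and $\ve$.
\end{theorem}

Theorem \ref{thm1} and \eqref{maineps} are Theorems 2.1 and 2.3 of \cite{C17}, while \eqref{main} is the improvement made in \cite{C20}.

The idea is to replace $\tau$ by a variable which depends only on the pressure. Put
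\begin{equation}\label{bv}
b(x)=e^{\frac{S(x)}{\gamma c_v}},\qquad v=\frac{\tau}{b}\,,\qquad\text{so that}\qquad p=Kv^{-\gamma}.
\end{equation}
Whatever the entropy profile, the uniform expansion
\[
v=1+Mt,\qquad u=M\int_0^xb
\]
is an exact solution, and it has $\alpha=\beta=Mb(x)$. This suggests comparing $\alpha$ and $\beta$ with $Mb(x)$ instead of a constant. Indeed, we shall see that $A=\alpha/b$ and $B=\beta/b$ satisfy
\[
\pp A=k\,(B-A)(A+\ell),\qquad \pn B=k\,(A-B)(B-\ell),
\]
where $k>0$ and $\ell$ is bounded. Hence the larger of $A$ and $B$ cannot increase while it exceeds $|\ell|$. The $p$-system is the case $\ell=0$.

\section{{\bf Lower bound of density: The proof of Theorems \ref{thm1} and \ref{thm2}}}

\subsection{Equations and coordinates}
With $b$ and $v$ as in \eqref{bv}, define
\[
A=v_t-cv_x\,,\qquad B=v_t+cv_x\,,
\]
and
\begin{equation}\label{gkl}
g=\frac{b'}{2b}=\frac{S'}{2\gamma c_v}\,,\qquad k=\frac{\gamma+1}{4v}\,,\qquad
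\ell=\frac{gc}{2k}=\frac{\gamma-1}{\gamma+1}\,\frac{g\sigma}{b}\,.
\end{equation}
The last equality holds because
\[
c=\sqrt{K\gamma/b}\;v^{-\frac{\gamma+1}2},\qquad \sigma=\tfrac{2}{\gamma-1}\,bcv\,.
\]
Differentiating these two formulas gives
\[
c_x=-gc-2kc\,v_x\,,\qquad \sigma_t=-bc\,v_t\,,\qquad \sigma_x=g\sigma-bc\,v_x\,.
\]
Equations \eqref{mass} and \eqref{momentum} read $u_x=bv_t$ and $u_t=bc^2v_x$. Therefore
\begin{equation}\label{sr}
s_t=-bcA,\qquad s_x=bA+g\sigma,\qquad r_t=bcB,\qquad r_x=bB-g\sigma\,.
\end{equation}
Since $g\sigma=m_x\eta/\gamma$, comparison with \eqref{albe} shows that $\alpha=bA$ and $\beta=bB$.

\begin{lemma}\label{lem1}
Every $C^1$ solution satisfies
\begin{equation}\label{ric}
\pp A=k\,(B-A)(A+\ell),\qquad \pn B=k\,(A-B)(B-\ell).
\end{equation}
\end{lemma}

\begin{proof}
Insert \eqref{sr} into $(s_x)_t=(s_t)_x$ and divide by $b$. In the sense of distributions this gives
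\begin{equation}\label{weak}
A_t+(cA)_x=f,\qquad f=gc\,(v_t-2A).
\end{equation}
As $v_t-A=cv_x=\frac12(B-A)$, we obtain
\[
\pp A=f-c_xA=cv_x\,(gc+2kA)=k\,(B-A)(A+\ell).
\]
The first equality here needs no second derivatives. Let $x=X(\xi,t)$ be the local flow of $\pp$, which is $C^1$, and let $J=X_\xi>0$, so that $J_t=c_xJ$. In the coordinates $(\xi,t)$, the weak form of \eqref{weak} becomes $(AJ)_t=fJ$. This holds classically because $AJ$ and $fJ$ are continuous.

The reflection $(x,u)\mapsto(-x,-u)$ exchanges $A$ with $B$ and $\pp$ with $\pn$, and reverses the sign of $\ell$. This gives the second equation.
\end{proof}

Lemma \ref{lem1} is a rewriting of the Riccati equations of \cite{C11}, where entropy weights are also used, in order to decouple them. The relations $s_t=-c\alpha$ and $r_t=c\beta$ appear in \cite{CY}.

\subsection{The invariant domain}
We now apply the first-contact argument which \cite{C17} uses for the $p$-system.

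\begin{lemma}\label{lem2}
Let $t_0<T$, and suppose that $c$ is bounded and $|\ell|\le M$ on $\R\times[0,t_0]$. If $A,B<M$ at $t=0$, then $A,B<M$ on $\R\times[0,t_0]$.
\end{lemma}

\begin{proof}
Take $\bar c>\sup c$. The compact sets $\{|x|\le L-\bar ct,\ 0\le t\le t_0\}$, $L>0$, cover the strip, and characteristics followed into the past do not leave them. If the lemma fails, one of these sets has an earliest point $P$ at which $\max\{A,B\}=M$. By symmetry let $A(P)=M$. On the forward characteristic from $t=0$ to $P$ we have $A,B\le M$, so \eqref{ric} gives
\begin{align*}
\pp(M-A)&=k(M-B)(M+\ell)-k(A-B+M+\ell)(M-A)\\
&\ge-C\,(M-A)
\end{align*}
for some constant $C$. Thus $e^{Ct}(M-A)$ is nondecreasing along this curve. But it is positive at $t=0$ and zero at $P$.
\end{proof}

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}
The hypotheses of Lemma \ref{lem2} are supplied by the upper bound of \cite[Theorem 2.1]{CYZ}, in the following form. A proof is given in Section 4.

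\begin{proposition}\label{upper}
Under the assumptions of Theorem \ref{thm2}, $|u|+\sigma$ is bounded on $\R\times[0,T)$ by a constant which depends on the initial data but not on $T$. Hence so are $\rho$, $c$ and $|\ell|$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm1}]
Here $\ell=0$, $A=\alpha$ and $B=\beta$. The number $M_0=\sup_x\max\{\alpha,\beta\}(x,0)$ is nonnegative, because $u(\cdot,0)$ is bounded and $u_x=\frac12(\alpha+\beta)$. Lemma \ref{lem2} therefore applies with any $M'\in(M_0,M)$, and gives $\alpha,\beta<M'$ everywhere. Hence $\tau_t=u_x<M'$ and $\tau\le\bar\tau+Mt$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Choose $M$, independent of $T$, larger than $\sup|\ell|$ and than the initial suprema of $A$ and $B$. By Lemma \ref{lem2}, $\alpha=bA$ and $\beta=bB$ are at most $N=M\sup b$. Hence $\tau_t=u_x=\frac12(\alpha+\beta)\le N$, and integration in $t$ completes \eqref{main}. Then \eqref{maineps} holds with $N_0=(1+\bar\rho)N$, $N_1=1/N$ and $N_2=(1+\bar\tau)/N$, where $\bar\rho$ is the bound on $\rho$ in Proposition \ref{upper}. Indeed, $\rho^\ve\le\max\{1,\bar\rho\}$ and $N_1/(N_2+t)\le\min\{1,\rho\}$.
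\end{proof}

\begin{remark}
In the Eulerian coordinate $y$ one has $u_y=\rho u_x\le\bar\rho N$, which recovers the Eulerian estimate of \cite{C17}.
\end{remark}

\section{{\bf Uniform upper bound on density}}

A reader who takes Proposition \ref{upper} from \cite{CYZ}, as \cite{C17,C20} do, can omit this section.

\begin{proof}[Proof of Proposition \ref{upper}]
Let $W=|u|+\sigma=\max\{|s|,|r|\}$ and $W_0=\sup_xW(x,0)$. Since $S$ is bounded, each of $\rho$, $c$, $p$ is comparable to a positive power of $\sigma$. Since $g\in L^1(\R)$, we can cut $\R$ into finitely many closed intervals on each of which $\int|g|\le\frac14$. We call them cells, and take the outer two to be $(-\infty,-R]$ and $[R,\infty)$. By \eqref{sr},
\begin{equation}\label{transport}
\pp s=\pn r=cg\sigma\,.
\end{equation}
Along a characteristic $x$ is monotone and $|dx|=c\,dt$, so:
\begin{itemize}
\item[$(*)$] On an arc of a forward (backward) characteristic lying over one cell, $s$ (respectively $r$) changes by at most a quarter of the supremum of $W$ on the arc.
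\end{itemize}

\smallskip\noindent
{\bf Step 1: the far field.} Choose $c_0$ such that $c<c_0$ whenever $W\le2W_0$. We claim that
\[
W<2W_0\quad\text{on}\quad F=\{|x|\ge R+c_0t\}.
\]
Each point of $F$ is the apex of a triangle in $F$ with base on $t=0$ and sides of speed $\pm c_0$. From an earliest point of the triangle with $W=2W_0$, both characteristics would run back to the base inside the triangle. Then $(*)$ would give $2W_0\le W_0+\frac12W_0$, which proves the claim.

By compactness, $W$ and $c$ are now bounded on every strip $\R\times[0,t_0]$ with $t_0<T$. It follows that a $C^1$ solution is determined by its data: subtract the equations \eqref{transport} for two solutions, and apply Gronwall's inequality on the compact sets used in Lemma \ref{lem2}. So all solutions with the given data are restrictions of one maximal solution, defined on $\R\times[0,T_*)$. It suffices to show that $W$ is bounded for this solution.

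\smallskip\noindent
{\bf Step 2: $T_*<\infty$.} Let $L=R+c_0T_*$. By Step 1 the flux $up$ is bounded on $x=\pm(L+1)$. Since $e=\frac{\gamma-1}{4\gamma}\sigma^2$, equation \eqref{energy} gives a constant $E$ with
\[
\int_{-L-1}^{L+1}W^2\,dx\le E\qquad\text{for all }t<T_*\,.
\]
Fix $t_0<T_*$, and let $H\ge W_0$ be the supremum of $W$ on $\R\times[0,t_0]$. By \eqref{gkl}, Lemma \ref{lem2} applies on this strip with $M$ a fixed multiple of $H$. So \eqref{sr} gives $s_x,r_x\le C_1H$ there, with $C_1\ge1$ independent of $t_0$.

If $H>2W_0$, then $s$ or $r$ equals $\pm H$ at a point of the strip with $|x|\le L$. Its absolute value stays at least $H/2$ on an adjacent $x$-interval of length $1/(2C_1)$, to the left for $+H$ and to the right for $-H$. Thus $H^2\le8C_1E$, a bound independent of $t_0$.

\smallskip\noindent
{\bf Step 3: $T_*=\infty$.} We go through the cells from right to left. Let $y'<y$ be the endpoints of a cell, and let $Q=\{y'\le x\le y,\ t\ge0\}$. Assume that $W\le\Lambda$ for $x\ge y$, where $\Lambda\ge2W_0$. This is vacuous for the first cell. We must bound $W$ on $Q$.

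Let $D$ be either $Q$, or the part of $Q$ on or to the right of a forward characteristic. For $\Sigma\ge\Lambda$ we have
\begin{equation}\label{cell}
|s|\le\Sigma\ \text{ on }D\cap\{x=y'\}\quad\Longrightarrow\quad W\le\tfrac43\Sigma\ \text{ on }D.
\end{equation}
To see this, follow the two characteristics from a point of $D$ into the past. The forward one stays in $D$ until it meets $t=0$ or $x=y'$, and the backward one until it meets $t=0$ or $x=y$. By $(*)$, for every $t_1$ the finite supremum $H$ of $W$ on $D\cap\{t\le t_1\}$ satisfies $H\le\Sigma+\frac14H$.

Taking $D=Q$, we are done unless $y'$ is finite and $s(y',\cdot)$ is unbounded. In that case there are times $t_0$ for which
\[
\Sigma=|s(y',t_0)|=\max_{t\le t_0}|s(y',t)|
\]
is arbitrarily large. Let $\Gamma$ be the forward characteristic through $(y',t_0)$, and apply \eqref{cell} to the part of $Q$ on or to the right of $\Gamma$. By $(*)$, on $\Gamma\cap Q$,
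\[
|s|\ge\tfrac23\Sigma,\qquad |r|\le\Lambda+\tfrac13\Sigma,\qquad\text{hence}\qquad 2\sigma=|s-r|\ge\tfrac13\Sigma-\Lambda\,.
\]
For large $\Sigma$ this forces $W>\Lambda$ and $c\ge2c_0$ on $\Gamma\cap Q$. By the first inequality $\Gamma$ never reaches $x=y$, so it stays in $Q$ for all $t\ge t_0$. By the second it eventually enters $F$, where $W<\Lambda$. This contradiction completes the proof.
\end{proof}

\begin{remark}\label{rem}
The proof of Lemma 2.2 in the arXiv version of \cite{CYZ} interchanges two integrations along characteristics, each against $|m'/m|\,dx$. These weights need not form a product measure in characteristic coordinates, and we could not justify the interchange. The argument above avoids it and gives the independence of $T$ asserted in \cite[Theorem 2.3]{C17}. It does not recover the explicit constant stated in \cite{CYZ}: when the life span $T_*$ is finite, our constant depends on the data also through $T_*$. Any explicit upper bound on density makes all constants in Section 3 explicit.
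\end{remark}

\end{document}
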